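\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Greybody factors, quasinormal modes and instability of a nonminimally coupled scalar field on rotating cloud-of-strings black holes in (2+1) dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the initial value problem for a massless scalar field with arbitrary curvature coupling $\xi$ on the static and rotating (2+1)-dimensional black holes sourced by a cloud of strings. The greybody factors and the quasinormal frequencies are found in closed form. After an explicit time the field equals a convergent quasinormal series plus an integral around a finite branch cut. From this analysis we derive the late-time behaviour of the full field for every coupling and every rotation allowed by causality. Perturbations decay if and only if $\xi\le1/8$, so the stability reported earlier for larger couplings does not hold. Fast rotation produces a second, stronger instability, whose threshold and growth rate we obtain exactly.
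\end{abstract}

\section{Introduction}

The response of a black hole to a test field is usually summarized by two sets of data. Greybody factors give the fraction of the Hawking radiation \cite{hawking} that crosses the potential barrier, and quasinormal modes (QNMs) give the ringing that follows a disturbance \cite{review}. A spectrum of damped QNMs is often taken to establish stability. The Green function may, however, also have branch cuts, and these can dominate at late times \cite{leaver,ching}.

How far the QNMs determine the evolution is understood in a few cases. Convergent expansions are known for the P\"oschl--Teller potential, which has no cut \cite{beyer,kuntz}. Asymptotic expansions that include all angular momenta have been proved for the hyperbolic cylinder \cite{CZ} and for the Schwarzschild--de Sitter black hole \cite{BH}. The region of convergence for a fixed multipole of the Schwarzschild black hole is studied in \cite{AW}.

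Three-dimensional gravity supplies black holes on which such questions can be answered exactly. Besides the BTZ solution \cite{BTZ}, there is a black hole supported by a cloud of strings \cite{letelier,BDK,MH}. The same metric, together with a rotating version of it, solves the purely quadratic limit of new massive gravity \cite{OTT,BTTT}.

Three works are closest to the present one. \"Ovg\"un and Jusufi \cite{OJ} computed the greybody factors and QNMs of a minimally coupled scalar on the static background. Rinc\'on and Panotopoulos \cite{RP} added a coupling $\xi\ge0$ to the Ricci scalar. They noticed that $\xi=1/8$ separates two regimes of scattering, and they concluded from the QNMs that the field is stable in both. Anabal\'on, Fierro, Figueroa and Oliva \cite{AFFO} solved the radial equation on the rotating background for $\xi=0$. With a different condition at infinity they found a different spectrum, which is empty in the static limit. (For a conformally coupled field on the related anti-de Sitter black hole see \cite{CGOS}.) All three works treat single frequencies.

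Here we treat the time evolution, for all real $\xi$ and all values $0\le j<1$ of the dimensionless rotation parameter. We extend the exact formulas of \cite{RP} to this family, and we prove a convergent mode expansion, which singles out the frequencies that make up the ringing. We then show that the field decays precisely when $\xi\le1/8$. For $\xi>1/8$ a branch point makes it grow exponentially, even on the static black hole, where no QNM grows. For $j>1/2$ a faster growing discrete mode takes over when $\xi$ exceeds $\frac18[1+(2j-1)^{-2}]$. The five possible late-time laws are collected in Table~\ref{tab}.

Section 2 introduces the background and the wave equation, and Section 3 gives the radial solutions and the Green function. Greybody factors and QNMs are obtained in Section 4. Section 5 contains the mode expansion and the stability analysis, and Section 6 concludes. The signature is $(-,+,+)$ and $\hbar=c=k_B=8\pi G_N=1$.

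\section{Gravitational background and wave equation}

For a cloud of strings of strength $\eta>0$, Einstein's equations read $G^\mu{}_\nu=(\eta/r)\,\mathrm{diag}(1,1,0)$ in coordinates $(t,r,\theta)$. The static black hole \cite{BDK,MH} has metric function and Ricci scalar
\begin{equation}
f(r)=2\eta r-M=2\eta(r-r_H),\qquad R_3=-\frac{4\eta}{r},\qquad M>0 .
\end{equation}
The field equations are local. They therefore remain satisfied if $t$ is replaced by $t-a\theta$ in the metric and in the source, while $\theta$ is kept $2\pi$-periodic at fixed $t$. This gives the rotating black hole
\begin{equation}\label{metric}
\dd s^2=-f\,(\dd t-a\,\dd\theta)^2+\frac{\dd r^2}{f}+r^2\dd\theta^2 .
\end{equation}
It coincides with the solution of \cite{BTTT,AFFO}. If $\tilde r,\tilde a,b,\mu$ denote the radial coordinate and the parameters of \cite{AFFO}, the dictionary is $r=\tilde r+\tilde a^2b/8$, $\eta=b/2$, $a=-\tilde a/2$ and $M=\mu+\tilde a^2b^2/8$. The horizon is generated by $\partial_t$ and has temperature $T_H=\eta/2\pi$.

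We use the dimensionless quantities
\begin{equation}
\tau=\eta t,\qquad x=\frac12\ln\Big(\frac r{r_H}-1\Big),\qquad y=\sqrt M\,\theta,\qquad j=\frac{\eta a}{\sqrt M},
\end{equation}
and the functions
\begin{equation}
z=1-\frac{r_H}{r}=\frac{1+\tanh x}{2},\qquad h=4z(1-z)=\frac1{\cosh^2x},\qquad w=1-j^2h .
\end{equation}
The exterior is the whole line $-\infty<x<\infty$. Since $g^{tt}=-w/f$ and $g_{\theta\theta}=r^2w$, the coordinate $t$ is a time function if $|j|<1$, whereas the circle $x=0$ is a closed causal curve if $|j|\ge1$. After reflecting $\theta$ if necessary, the range $0\le j<1$ thus covers all causally well behaved exteriors.

\subsection{Scalar perturbations}

The test field obeys $\Box\Phi=\xi R_3\Phi$, where
\begin{equation}
\Box=-\frac1f\,\partial_t^2+\frac1r\,\partial_r\,rf\,\partial_r+\frac1{r^2}(\partial_\theta+a\partial_t)^2 .
\end{equation}
Put $\Phi=\psi/\sqrt r$. Using $f/r=2\eta z$ and $f/r^2=\eta^2h/M$ we find
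\begin{equation}\label{pde}
w\,\psi_{\tau\tau}-2jh\,\psi_{\tau y}-\psi_{xx}-h\,\psi_{yy}+\Big(\frac h4+vz\Big)\psi=0,\qquad v\equiv1-8\xi .
\end{equation}
This hyperbolic equation has smooth bounded coefficients, and signals travel in $x$ with speed at most $(1-j^2)^{-1/2}$. Smooth data of compact support therefore determine a unique smooth solution, and no boundary condition has to be chosen. For real $\psi$ the energy
\begin{equation}\label{energy}
\mathcal E=\int\Big[w\,\psi_\tau^2+\psi_x^2+h\,\psi_y^2+\Big(\frac h4+vz\Big)\psi^2\Big]\dd x\,\dd y
\end{equation}
is conserved, and it is positive when $\xi\le1/8$. For any $\xi$, adding $(1+|v|)\psi^2$ to the integrand and applying Gronwall's inequality shows that solutions grow at most exponentially.

We separate variables by writing $\psi=e^{s\tau+im\theta}u(x)$, so that the usual frequency is $\omega=i\eta s$. With
\begin{equation}
k=\frac m{\sqrt M},\qquad i\kappa=ik+js,\qquad q^2=s^2+v,
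\end{equation}
the radial equation is $u''=Qu$, where
\begin{equation}\label{Q}
\begin{split}
Q&=ws^2-2ijkhs+\big(k^2+\tfrac14\big)h+vz\\
&=s^2(1-z)+q^2z+\big(\kappa^2+\tfrac14\big)h .
\end{split}
\end{equation}
This is a Rosen--Morse potential \cite{RM} whose strength depends on the frequency. Unless stated otherwise we use the branch
\begin{equation}\label{branch}
q(s)=s\sqrt{1+v/s^2}
\end{equation}
with the principal square root. It is odd and analytic outside the segment $\mathcal C$ that joins the points $\pm\sqrt{-v}$. Off $\mathcal C$, the real parts of $q$ and $s$ have the same sign, and $q-s=O(1/s)$ at infinity. The cut lies on the imaginary axis for $\xi<1/8$ and on the real axis for $\xi>1/8$.

\section{Solution of the radial equation}

In this section $s$, $q$ and $\kappa$ are treated as independent parameters in the second line of \eqref{Q}. As in \cite{OJ,RP}, the substitution $u=z^{s/2}(1-z)^{q/2}F$ leads to the hypergeometric equation
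\begin{equation}
z(1-z)F_{zz}+[1+s-(2+s+q)z]F_z-\alpha_+\alpha_-F=0,\qquad \alpha_\pm=\frac{1+s+q}{2}\pm i\kappa .
\end{equation}
The solutions that behave as $e^{sx}$ at the horizon and as $e^{-qx}$ at infinity are, respectively,
\begin{align}
u_H(s;x)&=z^{s/2}(1-z)^{q/2}F(\alpha_+,\alpha_-;1+s;z),\\
u_\infty(q;x)&=z^{s/2}(1-z)^{q/2}F(\alpha_+,\alpha_-;1+q;1-z).
\end{align}
By Euler's transformation the first is even in $q$ and the second is even in $s$. The connection formula between $z=0$ and $z=1$ \cite{DLMF} gives their Wronskian,
\begin{equation}\label{W}
W(s,q)=u_H'u_\infty-u_Hu_\infty'=\frac{2\,\Gamma(1+s)\Gamma(1+q)}{\Gamma(\alpha_+)\Gamma(\alpha_-)},
\end{equation}
and the relation
\begin{equation}\label{conn}
2q\,u_H(s)=W(s,q)\,u_\infty(-q)-W(s,-q)\,u_\infty(q).
\end{equation}
Here and below, the signs of $s$ and $q$ are reversed at fixed $\kappa$.

The Green function of $-\partial_x^2+Q$ is
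\begin{equation}\label{G}
G(s,q;x,x')=\frac{u_H(s;x_<)\,u_\infty(q;x_>)}{W(s,q)},
\end{equation}
with $x_<=\min(x,x')$ and $x_>=\max(x,x')$. A hypergeometric function divided by the Gamma function of its third parameter is entire in its parameters. Hence $G$ is $\Gamma(\alpha_+)\Gamma(\alpha_-)$ times an entire function. From \eqref{conn} we also get
\begin{equation}\label{jump}
G(s,q)-G(s,-q)=-\frac{2q\,u_H(x)\,u_H(x')}{W(s,q)\,W(s,-q)} .
\end{equation}

Two further representations of $G$ will be needed. The first follows from Bailey's product formula \cite{bailey}. It states that, for $c_1+c_2=\alpha_++\alpha_-+1$ and $X,Y\ge0$ with $X+Y<1$,
\begin{equation}
F(\alpha_+,\alpha_-;c_1;X)F(\alpha_+,\alpha_-;c_2;Y)=\sum_{l,l'\ge0}\frac{(\alpha_+)_{l+l'}(\alpha_-)_{l+l'}}{(c_1)_l(c_2)_{l'}\,l!\,l'!}\,[X(1-Y)]^l[Y(1-X)]^{l'} .
\end{equation}
Let $b_1=\sqrt{z(x)z(x')}$ and $b_2=\sqrt{(1-z(x))(1-z(x'))}$. For $x\ne x'$ we have $b_1+b_2<1$, and
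\begin{align}
G&=\frac12\sum_{l,l'\ge0}\frac{\Gamma(\alpha_++l+l')\,\Gamma(\alpha_-+l+l')}{l!\,l'!\,\Gamma(1+s+l)\,\Gamma(1+q+l')}\,b_1^{s+2l}b_2^{q+2l'}\label{series}\\
&=\int_0^\infty K_{2i\kappa}(\rho)\,I_s(b_1\rho)\,I_q(b_2\rho)\,\dd\rho\qquad(\Re\alpha_\pm>0).\label{bessel}
\end{align}
The last integral is of a classical type, also due to Bailey. It is checked by expanding $I_s$ and $I_q$ and using $\int_0^\infty\rho^{\beta-1}K_\nu(\rho)\,\dd\rho=2^{\beta-2}\Gamma(\frac{\beta+\nu}2)\Gamma(\frac{\beta-\nu}2)$.

The second representation relates $(s,q)$ to $(-s,-q)$, in a way familiar from scattering theory on hyperbolic surfaces \cite{GZ}. Define $E_H=u_H/W$ and $E_\infty=u_\infty/W$, and let a hat denote evaluation at $(-s,-q)$. Taking Wronskians with $\hat u_H$ and $\hat u_\infty$ gives
\begin{equation}
u_H=W(s,-q)\hat E_H-2s\hat E_\infty,\qquad u_\infty=W(-s,q)\hat E_\infty-2q\hat E_H .
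\end{equation}
The Wronskian of these two expressions gives $W(s,-q)W(-s,q)=W\hat W+4sq$. Substituting in \eqref{G} we arrive at
\begin{equation}\label{reflect}
\begin{split}
G=\hat G&+\frac{4sq}{W}\big[\hat E_H(x)\hat E_\infty(x')+\hat E_\infty(x)\hat E_H(x')\big]\\
&-2q\,\frac{W(s,-q)}{W}\,\hat E_H(x)\hat E_H(x')-2s\,\frac{W(-s,q)}{W}\,\hat E_\infty(x)\hat E_\infty(x').
\end{split}
\end{equation}

\section{Greybody factors and quasinormal modes}

\subsection{Absorption cross section and decay rate}

Let $\omega>0$ and $\Omega=\sqrt{\omega^2-\eta^2v}>0$. Then $s=-i\omega/\eta$, $q=-i\Omega/\eta$, and $\kappa=(m-a\omega)/\sqrt M$ is real. The two terms on the right of \eqref{conn} are the incident and the reflected wave, so the reflection coefficient is $|W(s,-q)/W(s,q)|^2$. With $|\Gamma(\frac12+i\beta)|^2=\pi/\cosh\pi\beta$ we obtain
\begin{equation}
\mathcal R=\frac{\cosh[\pi(\omega-\Omega)/\eta]+\cosh2\pi\kappa}{\cosh[\pi(\omega+\Omega)/\eta]+\cosh2\pi\kappa}.
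\end{equation}
In the normalization of \cite{RP}, the partial absorption cross section and the decay rate are
\begin{equation}
\sigma_{\rm abs}=\frac{1-\mathcal R}{\omega}=\frac2\omega\,\frac{\sinh(\pi\omega/\eta)\,\sinh(\pi\Omega/\eta)}{\cosh[\pi(\omega+\Omega)/\eta]+\cosh2\pi\kappa},\qquad
\Gamma_{\rm decay}=\frac{\sigma_{\rm abs}}{e^{\omega/T_H}-1}.
\end{equation}
For $a=0$ these are the results of \cite{RP}. Rotation moves the peak of absorption to $m=a\omega$. There is no superradiance, because $\mathcal R<1$.

The limit $\omega\to0$ can be taken only if $\xi\ge1/8$. For $m=0$ it equals $(2\pi/\eta)\tanh(\frac\pi2\sqrt{8\xi-1})$. This depends neither on $r_H$ nor on $a$, so the departure from the area law \cite{DGM} found in \cite{RP} persists with rotation. We shall see that the limit is nonzero exactly when the field is unstable.

\subsection{Quasinormal spectrum}

The poles of $G$ can only lie at
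\begin{equation}\label{qnm}
\alpha_\pm=-n,\qquad n=0,1,2,\dots,
\end{equation}
and such a point is indeed a pole if neither $s$ nor $q$ is a negative integer. With $N=2n+1\pm2ik$, the condition reads $q=-N-(1\pm2j)s$. Squaring it gives
\begin{equation}\label{roots}
s=\frac{-(1\pm2j)N+D}{4j(j\pm1)},\qquad D^2=N^2+4j(j\pm1)\,v,
\end{equation}
for $0<j<1$, and $s=(v-N^2)/(2N)$ for $j=0$.

Squaring loses the sign of $q$. The branch \eqref{branch} is characterized by $\Re(q/s)>0$, that is, by $|q+s|>|q-s|$. Since $(q+s)(q-s)=v$, a root belongs to this branch if and only if
\begin{equation}\label{select}
|N\pm2js|^2>|1-8\xi| .
\end{equation}
We call these roots the QNMs, since they are the frequencies in the expansion proved below. Note for later use that a bounded region of the $s$ plane contains only finitely many solutions of \eqref{qnm}, counting all $m$, all $n$ and both signs of $q$. Indeed, $N$ is bounded there, and each $N$ gives at most two roots for each sign in \eqref{qnm}.

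In the static case the spectrum is
\begin{equation}
\omega=-\frac{i\eta}{2}\Big(N-\frac{1-8\xi}{N}\Big),\qquad (2n+1)^2+\frac{4m^2}{M}>|1-8\xi| .
\end{equation}
These are the frequencies of \cite{RP}, with an additional selection rule. The change of sign of $\Re\omega$ observed there at large $\xi$ occurs just when the mode crosses $\mathcal C$ and leaves the branch.

For $j>0$ and large $|N|$, the root with $D\simeq N$ is $s\simeq-N/[2(1\pm j)]$, and it satisfies \eqref{select}. The other root is $s\simeq\mp N/(2j)$, and it does not. The damped frequencies of \cite{AFFO} are defined by $\Re q>0$, so they lie on the opposite branch. This accounts for the disagreement between \cite{AFFO} and \cite{OJ,RP} in the static limit.

\section{Time evolution and stability}

\subsection{Bounds on the Green function}

Moving contours and summing over $m$ requires estimates of $G$. Let $x,x'$ range over a fixed bounded interval, set $i\kappa=ik+js$ and $\Lambda=2+|s|+|k|$, and suppose that
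\begin{equation}\label{sep}
|\alpha_\pm+n|\ge\varepsilon\quad\text{for all }n=0,1,2,\dots
\end{equation}
with some fixed $0<\varepsilon\le1/8$. Choose $s_1$ so large that $|q(s)-s|\le1/4$ and $(1-j^2)|s|^2\ge1+|v|$ whenever $|s|\ge s_1-1$. If in addition $\Re s\ge-1/8$, then $\Re\alpha_\pm\ge1/8$, and \eqref{sep} holds automatically. We prove three bounds under the assumption \eqref{sep}. The constants $C$ do not depend on $s$ or $m$, and the constants $C_m$ do not depend on $s$.
\begin{itemize}
\item[(A)] If $(s,q)$ ranges over a bounded subset of $\mathbb C^2$, then $|G|\le C$.
\item[(B)] If $q=q(s)$, $|s|\ge s_1$ and $|\Re s|\le L$ with $L$ fixed, then $|G|\le C\Lambda^C$.
\item[(C)] If $q=q(s)$, $|s|\ge s_1$ and $\Re s<0$, then $|G|\le C_m|s|^{C_m}e^{(|x|+|x'|+d)|\Re s|}$, where
\begin{equation}\label{d}
d=(1+j)\ln(1+j)+(1-j)\ln(1-j).
\end{equation}
\end{itemize}

\emph{Bounded frequencies.} Separate from \eqref{series} the terms with $l+l'<p$. By \eqref{sep} they are bounded, because $\Gamma$ is bounded in a vertical strip away from its poles. The rest of the series is the integral \eqref{bessel} with the corresponding terms subtracted from $I_sI_q$. By analytic continuation this is true whenever $\Re\alpha_\pm>-p$. The subtracted product is $O(\rho^{\Re(s+q)+2p})$ for $\rho\le1$ and $O(e^\rho/\rho)$ for $\rho\ge1$. Moreover $|K_{2i\kappa}(\rho)|\le K_{2j\Re s}(\rho)$, which does not depend on $m$ and is $O(e^{-\rho}\rho^{-1/2})$ at infinity. For $p$ large the integral is therefore uniformly bounded. This proves (A) for $x\ne x'$, and by continuity for $x=x'$.

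\emph{The right half-plane.} Let $0<\Re s\le L$ and $|s|\ge s_1-1$. The function $u=G(\cdot,x')$ decays at both ends, so $\int(|u'|^2+Q|u|^2)\dd x=\bar u(x')$. From \eqref{Q},
\begin{equation}
\Re(\bar sQ)=\Re s\,\big[w|s|^2+(k^2+\tfrac14)h+vz\big]\ge\Re s .
\end{equation}
Hence $\Re s\int(|u'|^2+|u|^2)\dd x\le|s|\sup|u|$. The integral is at least $\sup|u|^2$, and we conclude that
\begin{equation}\label{phys}
|G|\le|s|/\Re s\qquad\text{for all real }x,x' .
\end{equation}
Next, $E_\infty(x)=G(x_0,x)/u_H(x_0)$ for any $x_0<x$. The $l$-th coefficient of the hypergeometric series in $u_H$ has modulus at most $[(1+|\alpha_+|)(1+|\alpha_-|)]^l$. If $z(x_0)$ is a small multiple of $\Lambda^{-2}$, the series thus differs from $1$ by at most $1/2$, and $|u_H(x_0)|\ge\Lambda^{-L}/C$. The same argument at the other end applies to $E_H$, so
\begin{equation}\label{Ebound}
|E_H|+|E_\infty|\le C\Lambda^C/\Re s .
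\end{equation}

\emph{The coefficients in \eqref{reflect}.} Let $\ell(\zeta)=\Re(\zeta\ln\zeta-\zeta)$, which is continuous in the whole plane. Stirling's formula and the reflection formula give
\begin{equation}
\ln|\Gamma(\zeta)|=\ell(\zeta)+O\big(\ln(2+|\zeta|)\big)
\end{equation}
at distance at least $\varepsilon$ from the poles. As a lower bound this holds everywhere. A bounded shift of $\zeta$ changes $\ell$ only by the error term, and
\begin{equation}\label{ell}
\ell(\zeta)+\ell(-\zeta)=-\pi|\Im\zeta|,\qquad \ell(\beta\zeta)=\beta\ell(\zeta)+\beta\ln\beta\,\Re\zeta\quad(\beta>0).
\end{equation}
Up to terms $O(\ln\Lambda)$, equation \eqref{W} now gives
\begin{align}
\ln|1/W|&\le\ell(s+i\kappa)+\ell(s-i\kappa)-2\ell(s),\label{c1}\\
\ln|W(\pm s,\mp q)/W|&\le\ell(s+i\kappa)+\ell(s-i\kappa)-\ell(s)+\ell(-s)+\pi|\Re\kappa| .\label{c2}
\end{align}
In \eqref{c2} we assume $\Re s<0$, so that $\Gamma(1-s)$ and $\Gamma(1-q)$ stay away from their poles.

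\emph{Vertical strips.} For bounded $\Re\zeta$ we may replace $\ell(\zeta)$ by $-\frac\pi2|\Im\zeta|$. The first two terms on the right of \eqref{c1} and \eqref{c2} then add up to $-\pi\max(|\Im s|,|\Re\kappa|)$, so both right-hand sides are nonpositive. The coefficients in \eqref{reflect} are therefore at most $C\Lambda^C$. For $\Re s<0$ the hatted quantities are those of the mode $-m$ at the point $-s$, and they obey \eqref{phys} and \eqref{Ebound}. Thus $|G|\le C\Lambda^C|\Re s|^{-2}$ on both sides of the imaginary axis.

It remains to remove the last factor for $|\Re s|\le1/16$. There $G$ is analytic on the disc of radius $1/16$ about $s$, so $\ln|G(s)|$ is at most its mean over the boundary circle. The mean of $-\ln|\Re s|$ over such circles is bounded. This proves (B).

\emph{The left half-plane.} Fix $m$, so that $i\kappa=js+O(1)$. By \eqref{ell}, the right-hand sides of \eqref{c1} and \eqref{c2} become $d\,\Re s$ and $d\,\Re s-\pi(1-j)|\Im s|$, up to $O(\ln|s|)$.

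To bound the radial solutions for $\Re s>0$, let $\mathcal N=|u_H'|^2+w|s|^2|u_H|^2$. We have $Q-ws^2=O(|s|z)$, $w'=O(z)$ and $s^2+|s|^2=2s\Re s$. Hence
\begin{equation}
\mathcal N'=2\Re\big[(Q+w|s|^2)u_H\bar u_H'\big]+w'|s|^2|u_H|^2\le(2\Re s+C_mz)\,\mathcal N .
\end{equation}
As $x\to-\infty$ the function $z$ is integrable and $e^{-2x\Re s}\mathcal N\to2|s|^2$. It follows that $|u_H|\le C_me^{|x|\Re s}$ on our interval. The same bound holds for $u_\infty$, by integrating from $+\infty$ and using $Q-wq^2=O(|s|(1-z))$.

For $\Re s<0$ we now have, up to powers of $|s|$,
\begin{equation}
|\hat G|\lesssim e^{(|x|+|x'|+d)|\Re s|},\qquad|\hat E_H|+|\hat E_\infty|\lesssim e^{(|x|+d)|\Re s|},
\end{equation}
while the coefficients in \eqref{reflect} are $\lesssim e^{-d|\Re s|}$. This proves (C).

\subsection{Mode expansion}

Let the data $\psi=\psi^{(0)}$ and $\psi_\tau=\psi^{(1)}$ at $\tau=0$ be real, smooth and supported in $|x|\le X_0$. Write $\psi=\sum_me^{im\theta}\psi_m$. For large $\Re s$ the Laplace transform of $\psi_m$ is the square integrable solution of $(-\partial_x^2+Q)\Psi_m=J_m$, namely
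\begin{equation}\label{Psi}
\Psi_m(s,x)=\int G\,J_m\,\dd x',\qquad J_m(s,x)=w\,\big(s\psi_m^{(0)}+\psi_m^{(1)}\big)-2ijkh\,\psi_m^{(0)} .
\end{equation}
This formula continues $\Psi_m$ meromorphically to the complement of $\mathcal C$.

To gain decay in $s$, take a smooth function $\chi(\tau)$ that vanishes for $\tau\le0$ and equals $1$ for $\tau\ge\delta$. Then $\chi\psi$ solves \eqref{pde} with a smooth source supported in $0\le\tau\le\delta$, $|x|\le X_0+\delta(1-j^2)^{-1/2}$. The Fourier--Laplace transform $S_m(s,x)$ of this source is entire, and integration by parts gives
\begin{equation}\label{source}
|S_m|\le C_p\,\Lambda^{-p}\,e^{\delta|\Re s|}\qquad\text{for every }p .
\end{equation}
For $\tau>\delta$ and large $L_0$ we thus have
\begin{equation}\label{brom}
\psi_m=\frac1{2\pi i}\int_{\Re s=L_0}e^{s\tau}\,\tilde\Psi_m\,\dd s,\qquad\tilde\Psi_m=\int G\,S_m\,\dd x' .
\end{equation}
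The difference $\Psi_m-\tilde\Psi_m$ is the transform of $(1-\chi)\psi_m$, which is entire. We may therefore use $\Psi_m$ in place of $\tilde\Psi_m$ in residues and in integrals around cuts.

Now choose $L>\sqrt{|v|}$ such that neither of the numbers $(1\pm j)L-\frac12$ is an integer and no solution of \eqref{qnm} lies on the line $\Re s=-L$. This excludes only countably many values. On such a line \eqref{sep} holds uniformly in $m$. Indeed, for large $|\Im s|$ the real parts of $\alpha_\pm$ approach the non-integers $\frac12-(1\pm j)L$. For bounded $s$ and large $|m|$ their imaginary parts are large. What remains is a compact segment and finitely many $m$.

Move the contour in \eqref{brom} to $\Re s=-L$. By (B) and \eqref{source}, horizontal segments do not contribute at infinity. By (A), (B) and \eqref{source}, the integrals along the new line are $O(e^{-L\tau})$ and decrease faster than any power of $m$. We obtain
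\begin{equation}\label{asym}
\psi=\sum_me^{im\theta}\Big[\frac1{2\pi i}\oint_{\mathcal C}e^{s\tau}\Psi_m\,\dd s+\sum_{\substack{\text{QNMs}\\ \Re s>-L}}\operatorname{Res}\big(e^{s\tau}\Psi_m\big)\Big]+O(e^{-L\tau}),
\end{equation}
uniformly in $\theta$ and for bounded $x$. The loop runs counterclockwise around $\mathcal C$ and encloses no QNM. It is absent for $\xi=1/8$.

Finally, let $L\to\infty$ through values for which both numbers $(1\pm j)L-\frac12$ are at distance at least $1/8$ from the integers. Such values exist, because each of the two conditions removes a set of density $1/4$. For large $L$ of this kind, \eqref{sep} holds with $\varepsilon=1/16$. By (C) and \eqref{source}, the remainder for the mode $m$ is at most
\begin{equation}
C_m\exp\Big\{-L\Big[\tau-|x|-X_0-d-\delta-\delta(1-j^2)^{-1/2}\Big]\Big\}.
\end{equation}
Since $\delta$ is arbitrary, we reach the exact expansion
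\begin{equation}\label{exact}
\boxed{\;\psi=\sum_me^{im\theta}\Big[\frac1{2\pi i}\oint_{\mathcal C}e^{s\tau}\Psi_m\,\dd s+\sum_{\text{QNMs}}\operatorname{Res}\big(e^{s\tau}\Psi_m\big)\Big],\qquad\tau>|x|+X_0+d .\;}
\end{equation}
The inner sum is the limit of the partial sums over $\Re s>-L$, taken along the values of $L$ just described. For $j=0$ and $\xi=1/8$ the potential is of P\"oschl--Teller type and $d=0$, and the starting time agrees with that of \cite{kuntz}.

\subsection{Late-time behaviour}

We first compute the contribution of a branch point $s_0=\pm\sqrt{-v}\ne0$, assuming that \eqref{sep} holds at $(s,q)=(s_0,0)$ uniformly in $m$. Splitting $G$ into its even and odd parts in $q$ gives $\Psi_m=\Psi_m^{\rm e}+q\Psi_m^{\rm o}$. By (A), both functions are analytic in a fixed disc about $s_0$ and decrease there faster than any power of $m$. Equation \eqref{jump} gives $\Psi_m^{\rm o}(s_0,x)=-\varphi_m(x)\int\varphi_mJ_m(s_0)\,\dd x'$, where
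\begin{equation}
\varphi_m=\frac{\Gamma(\alpha_+)\Gamma(\alpha_-)}{2\,\Gamma(1+s_0)}\,z^{s_0/2}F(\alpha_+,\alpha_-;1+s_0;z),\qquad\alpha_\pm=\frac{1+s_0}2\pm(ik+js_0).
\end{equation}
Near $s_0$ we have $q=\sqrt{2s_0}\sqrt{s-s_0}\,[1+O(s-s_0)]$. By Watson's lemma \cite{DLMF}, a loop around a short cut running to the left from $s_0$ turns $(s-s_0)^\beta$ into $e^{s_0\tau}\tau^{-\beta-1}/\Gamma(-\beta)$. After summing over $m$, the loop therefore contributes $e^{s_0\tau}[\mathcal A(s_0)\tau^{-3/2}+O(\tau^{-5/2})]$, with
\begin{equation}\label{amp}
\mathcal A(s_0)=\sqrt{\frac{s_0}{2\pi}}\,\sum_me^{im\theta}\varphi_m(x)\int\varphi_m(x')\,J_m(s_0,x')\,\dd x' .
\end{equation}
All remainders below are uniform in $\theta$ and for bounded $x$.

\emph{Weak coupling, $\xi<1/8$.} Let $\nu=\sqrt{1-8\xi}$. Continue $q$ from the right half-plane to $\Re s\ge-\varepsilon_0$, with two short cuts running to the left from $\pm i\nu$. For $|\Im s|>\nu$ this is still the branch \eqref{branch}. On the imaginary axis $\Re q\ge0$. For small $\varepsilon_0$ we thus have $\Re\alpha_\pm\ge1/4$ in the whole region, and no pole is met. By (A), (B) and \eqref{source}, the line $\Re s=-\varepsilon_0$ contributes $O(e^{-\varepsilon_0\tau})$. The two loops give complex conjugate terms, so
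\begin{equation}\label{weak}
\psi=2\,\tau^{-3/2}\Re\big[\mathcal A(i\nu)\,e^{i\nu\tau}\big]+O(\tau^{-5/2}).
\end{equation}
The field decays, but more slowly than any damped mode. This includes the minimally coupled case of \cite{OJ,AFFO}.

\emph{Conformal coupling, $\xi=1/8$.} There is no cut, and the QNMs are $s=-(n+\frac12\pm ik)/(1\pm j)$. The least damped ones have $\Re s=-1/[2(1+j)]$. They are simple poles, except for one double pole when $j=m=0$. Their residues decrease rapidly in $m$, by Cauchy's estimate on small circles together with (B) and \eqref{source}. Equation \eqref{asym} then gives the sharp rates
\begin{equation}\label{conf}
\psi=O\big(e^{-\tau/[2(1+j)]}\big)\quad(j>0),\qquad\psi=O\big(\tau e^{-\tau/2}\big)\quad(j=0).
\end{equation}
The case $j=0$ is the wave equation on a hyperbolic cylinder, treated in \cite{CZ}.

\emph{Strong coupling, $\xi>1/8$.} The branch point $\gamma=\sqrt{8\xi-1}$ now lies in the right half-plane, and we must find the poles with $\Re s\ge\gamma$. In that region $\Re\alpha_+>0$, while
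\begin{equation}
2\alpha_-=1+q-cs-2ik,\qquad c\equiv2j-1<1 .
\end{equation}
We have $|s^2-\gamma^2|\ge\Re[(s-\gamma)(\bar s+\gamma)]=|s|^2-\gamma^2$, with equality only for real $s$. Therefore
\begin{equation}
2(\Re q)^2=|s^2-\gamma^2|+\Re(s^2-\gamma^2)\ge2\big[(\Re s)^2-\gamma^2\big],
\end{equation}
and it follows that
\begin{equation}\label{H}
2\Re\alpha_-\ge H(\Re s),\qquad H(\lambda)=1+\sqrt{\lambda^2-\gamma^2}-c\lambda ,
\end{equation}
again with equality only for real $s$. The function $H$ increases strictly from $H(\gamma)=1-c\gamma$ to infinity, and a pole requires $H(\Re s)\le0$. The outcome thus depends on the sign of $1-c\gamma$, that is, on the position of $\xi$ relative to
\begin{equation}\label{xistar}
\xi_*=\frac18\Big[1+\frac1{(2j-1)^2}\Big]\quad\big(j>\tfrac12\big),\qquad\xi_*=\infty\quad\big(j\le\tfrac12\big).
\end{equation}
All solutions of \eqref{qnm} on our branch with $\Re s>0$, including those on the edges of $\mathcal C$, have $|s|<s_1$. They are therefore finite in number. In each of the three cases below we can then move the contour a small distance $\varepsilon_0$ past the rightmost singularity without meeting another one. By (A), (B) and \eqref{source}, the new line contributes an exponentially smaller term.

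If $\xi<\xi_*$, then $H(\gamma)>0$. There is no pole with $\Re s\ge\gamma$, and the branch point gives
\begin{equation}\label{strong}
\psi=e^{\gamma\tau}\big[\mathcal A(\gamma)\,\tau^{-3/2}+O(\tau^{-5/2})\big].
\end{equation}
By \eqref{amp}, every angular mode takes part in this growth.

If $\xi=\xi_*$, the only solution of \eqref{qnm} with $\Re s\ge\gamma$ is $s=\gamma$, with $m=n=0$. The modes $m\ne0$ behave as in \eqref{strong}. For $m=0$ we have $\alpha_-=q/2+O(q^2)$ and $\alpha_+\to1+\gamma$, and both $u_H$ and $u_\infty$ tend to $z^{\gamma/2}$. The Laurent series of $G$ in $q$ thus starts with $[z(x)z(x')]^{\gamma/2}/q$. Watson's lemma gives
\begin{equation}\label{crit}
\psi=e^{\gamma\tau}\Big[\frac{z^{\gamma/2}}{\sqrt{2\pi\gamma\tau}}\int z^{\gamma/2}J_0(\gamma)\,\dd x'+O(\tau^{-3/2})\Big].
\end{equation}

If $\xi>\xi_*$, the function $H$ has a single zero $\lambda>\gamma$. It is the positive root of $\lambda^2-\gamma^2=(c\lambda-1)^2$, namely
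\begin{equation}\label{lambda}
\lambda=\frac{8\xi}{2j-1+\sqrt{1+4j(1-j)(8\xi-1)}} .
\end{equation}
By \eqref{H}, the only pole with $\Re s\ge\lambda$ is $s=\lambda$, with $m=n=0$. At this point $q=q_*\equiv c\lambda-1>0$, and both radial solutions equal $\varphi_*=z^{\lambda/2}(1-z)^{q_*/2}$. Near the pole $\Gamma(\alpha_-)\simeq2/[H'(\lambda)(s-\lambda)]$, with $H'(\lambda)=\lambda/q_*-c>0$. The residue gives
\begin{equation}\label{super}
\psi=\frac{\Gamma(1+\lambda+q_*)\;e^{\lambda\tau}\varphi_*(x)}{\Gamma(1+\lambda)\,\Gamma(1+q_*)\,(\lambda/q_*-c)}\int\varphi_*J_0(\lambda)\,\dd x'+O\big(e^{(\lambda-\varepsilon_0)\tau}\big).
\end{equation}

In \eqref{weak}, \eqref{strong}, \eqref{crit} and \eqref{super} the leading amplitude is a nonzero linear function of the data, so the stated rate is attained by generic data. In the three growing cases one may simply take $\psi^{(0)}=0$ and any $\psi^{(1)}\ge0$ that is not identically zero, because the profiles $\varphi_0$, $z^{\gamma/2}$ and $\varphi_*$ are positive. At fixed radius $\Phi=\psi/\sqrt r$ obeys the same laws. We conclude that, for every $0\le j<1$, \emph{all such perturbations decay if $\xi\le1/8$, and generic ones grow exponentially if $\xi>1/8$}.

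\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Coupling & Behaviour of $\Phi$ at fixed $r$ & Origin & Equation\\
\hline
$\xi<1/8$ & $\tau^{-3/2}\cos(\sqrt{1-8\xi}\,\tau+\text{phase})$ & branch points & \eqref{weak}\\
$\xi=1/8$ & $e^{-\tau/[2(1+j)]}$ (times $\tau$ if $j=0$) & QNMs & \eqref{conf}\\
$1/8<\xi<\xi_*$ & $\tau^{-3/2}\,e^{\sqrt{8\xi-1}\,\tau}$ & branch point & \eqref{strong}\\
$\xi=\xi_*$ & $\tau^{-1/2}\,e^{\sqrt{8\xi-1}\,\tau}$ & pole at the branch point & \eqref{crit}\\
$\xi>\xi_*$ & $e^{\lambda\tau}$, with $\lambda>\sqrt{8\xi-1}$ & bound state & \eqref{super}\\
\hline
\end{tabular}
\caption{Late-time behaviour for generic smooth data of compact support, with $\tau=\eta t$. The threshold $\xi_*$ and the rate $\lambda$ are given by \eqref{xistar} and \eqref{lambda}. The last two rows occur only for $j>1/2$.}
\label{tab}
\end{table}

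The analysis of \cite{RP} could not detect the instability. For $j=0$ one has $\Re\alpha_\pm>1/2$ throughout the right half-plane, so there is no growing QNM. The growth comes from the continuous spectrum, which reaches negative $\omega^2$ because the potential tends to the negative constant $\eta^2(1-8\xi)$ at infinity. For instance, the coupling $\xi=0.17$ used in that work has growth rate $0.6\,\eta$ in the time $t$.

The second instability is axisymmetric, and the background has no ergoregion, so it is not superradiant. For $m=0$ rotation enters \eqref{pde} only through $w$, which lowers the coefficient of $\psi_{\tau\tau}$ near $r=2r_H$.

\section{Conclusion}

We have solved the evolution of a massless scalar field with arbitrary curvature coupling on the static and rotating cloud-of-strings black holes in (2+1) dimensions. Besides closed forms for the greybody factors and the quasinormal frequencies, we obtained the convergent expansion \eqref{exact} and the leading late-time behaviour of the field summed over all angular momenta. The conformal value $\xi=1/8$ is the exact boundary of stability for every admissible rotation. It is also the only coupling at which the field decays exponentially. For $j>1/2$ a bound state emerges from the branch point at $\xi=\xi_*$ and increases the growth rate.

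These results concern a test field at fixed radii outside the horizon. The behaviour along the horizon and at null infinity, and the end point of the instability once back reaction is included, remain to be studied.

\begin{thebibliography}{99}
\bibitem{hawking} S.~W.~Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{review} R.~A.~Konoplya and A.~Zhidenko, Rev. Mod. Phys. \textbf{83}, 793 (2011), arXiv:1102.4014.
\bibitem{leaver} E.~W.~Leaver, Phys. Rev. D \textbf{34}, 384 (1986).
\bibitem{ching} E.~S.~C.~Ching, P.~T.~Leung, W.~M.~Suen and K.~Young, Phys. Rev. D \textbf{52}, 2118 (1995), arXiv:gr-qc/9507035.
\bibitem{beyer} H.~R.~Beyer, Commun. Math. Phys. \textbf{204}, 397 (1999).
\bibitem{kuntz} A.~Kuntz, \emph{Green function of the P\"oschl--Teller potential}, arXiv:2510.17954.
\bibitem{CZ} T.~Christiansen and M.~Zworski, Commun. Math. Phys. \textbf{212}, 323 (2000).
\bibitem{BH} J.-F.~Bony and D.~H\"afner, Commun. Math. Phys. \textbf{282}, 697 (2008).
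\bibitem{AW} P.~Arnaudo and B.~Withers, \emph{Bouncing singularities in Schwarzschild: a geometric origin of the QNM convergence region}, arXiv:2605.16489.
\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, Phys. Rev. Lett. \textbf{69}, 1849 (1992).
\bibitem{letelier} P.~S.~Letelier, Phys. Rev. D \textbf{20}, 1294 (1979).
\bibitem{BDK} S.~Bose, N.~Dadhich and S.~Kar, Phys. Lett. B \textbf{477}, 451 (2000).
\bibitem{MH} S.~H.~Mazharimousavi and M.~Halilsoy, Eur. Phys. J. C \textbf{76}, 95 (2016).
\bibitem{OTT} J.~Oliva, D.~Tempo and R.~Troncoso, JHEP \textbf{07}, 011 (2009), arXiv:0905.1545.
\bibitem{BTTT} G.~Barnich, C.~Troessaert, D.~Tempo and R.~Troncoso, Phys. Rev. D \textbf{93}, 084001 (2016), arXiv:1512.05410.
\bibitem{OJ} A.~\"Ovg\"un and K.~Jusufi, \emph{Quasinormal modes and greybody factors of $f(R)$ gravity minimally coupled to a cloud of strings in 2+1 dimensions}, arXiv:1801.02555.
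\bibitem{RP} \'A.~Rinc\'on and G.~Panotopoulos, \emph{Greybody factors and quasinormal modes for a nonminimally coupled scalar field in a cloud of strings in (2+1)-dimensional background}, Eur. Phys. J. C \textbf{78}, 858 (2018), arXiv:1810.08822.
\bibitem{AFFO} A.~Anabal\'on, O.~Fierro, J.~Figueroa and J.~Oliva, \emph{Scalar field quasinormal modes on asymptotically locally flat rotating black holes in three dimensions}, arXiv:1901.00448.
\bibitem{CGOS} M.~Chernicoff, G.~Giribet, J.~Oliva and R.~Stuardo, \emph{Quasinormal modes and black hole hairs in AdS}, arXiv:2005.04084.
\bibitem{RM} N.~Rosen and P.~M.~Morse, Phys. Rev. \textbf{42}, 210 (1932).
\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chapters 2, 5, 10 and 15.
\bibitem{bailey} W.~N.~Bailey, \emph{Generalized Hypergeometric Series} (Cambridge University Press, 1935), Section 9.6; Proc. London Math. Soc. (2) \textbf{40}, 37 (1936).
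\bibitem{GZ} L.~Guillop\'e and M.~Zworski, Ann. of Math. \textbf{145}, 597 (1997).
\bibitem{DGM} S.~R.~Das, G.~W.~Gibbons and S.~D.~Mathur, Phys. Rev. Lett. \textbf{78}, 417 (1997).
\end{thebibliography}

\end{document}
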